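\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{context}[thm]{Context}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\K}{\mathbf{K}_\alpha}
\newcommand{\Tloc}{T_{\mathrm{loc}}}
\newcommand{\E}{\mathbb{E}}

\title{Randomness and Local Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite relational language whose symbols $R_i$ are read as symmetric
irreflexive relations. Fix $\alpha_i,\gamma_i\in(0,1]$, where the $\alpha_i$
together with $1$ are linearly independent over $\mathbb{Q}$. Write $T^\alpha$
for the set of sentences whose probability tends to $1$ when each instance of
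$R_i$ on $n$ points holds independently with probability
$\gamma_in^{-\alpha_i}$. Write $T_\alpha$ for the theory of the generic
structure with weights $\alpha_i$. We give a short, self-contained proof of the
following result of Baldwin and Shelah.

\begin{mainthm}
$T^\alpha$ and $T_\alpha$ are one complete theory, which is stable and nearly
model complete. Each of its sentences has a finite model, while all models of
the whole theory are infinite. Hence no finite set of sentences axiomatizes it.
\end{mainthm}
\end{abstract}

This paper shortens the passage from sparse random structures to stable generic
ones. Shelah and Spencer \cite{SS} established the $0$--$1$ law for the random
graph $G(n,n^{-\alpha})$ with $\alpha$ irrational. Baldwin and Shi \cite{BShi},
adapting a construction of Hrushovski \cite{Hr}, built generic structures from
the function ``vertices minus $\alpha$ times edges'' and proved them stable.
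Baldwin and Shelah \cite{BS} identified the two theories, in every finite
symmetric language, and proved near model completeness. For stability they
appeal to \cite{BShi}.

Parts of this argument have since been reworked. Spencer's book \cite{Sp}
derives the $0$--$1$ law from a counting theorem, a finite closure theorem, a
generic extension theorem and a look-ahead strategy; Matushkin \cite{Ma} does
the same for uniform hypergraphs. Laskowski \cite{La} showed that
$\forall\exists$ axioms suffice (see also \cite{IKT,Gu}). The price is an
explicit construction of extensions whose relative dimension is negative and
arbitrarily close to $0$. Ikeda has given simplified treatments of the $0$--$1$
law for graphs \cite{Ik1}, of near model completeness \cite{Ik2} (where he also
reports a proof by Pourmahdian), and of stability \cite{Ik3}.

In \cite{BS} and \cite{Sp} a tuple is controlled through its closure under
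small dense extensions. One must then find extensions, over an arbitrary base,
that are freely placed with respect to the closure of that base. We use no
closure operation, and we ask for extensions only over a base that has no small
dense extension at all. This weaker property follows in the random structure
by comparing exponents. It is enough because a good base can always be found by
minimizing dimension plus a small multiple of cardinality. That one
minimization yields completeness, near model completeness and stability.

Section~\ref{model} contains the model theory and Section~\ref{random} the
probability. Beyond the basic notions of model theory we assume only Markov's
inequality. Ideas taken from earlier work are credited where they occur.

\section{Near model completeness and stability}\label{model}

The dimension function, strong substructures and free joins below come from
\cite{Hr,BShi}. The bounded relation $\le_m$ is also standard; it is called
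``$m$-closed'' in \cite{Ik3}. Extension axioms over approximately strong sets
are a familiar device for Hrushovski's constructions, for which see \cite{Wa}.
Nothing in this section needs the weights to be irrational.

\begin{notation}
The language has relation symbols $R_i$ $(i<p)$ of arbitrary positive arities,
with weights $\alpha_i\in(0,1]$. In all structures each $R_i$ is symmetric and
holds only of distinct elements. An \emph{edge} is a pair $(i,S)$ such that
$R_i$ holds on the set $S$; its weight is $\alpha_i$. Subsets carry the induced
structure, an \emph{embedding} is an isomorphism onto a subset, and $XY$ means
$X\cup Y$.

For $X,Y\subseteq M$ with $Y$ finite, let $e(Y/X)$ be the total weight of the
edges that lie in $XY$ but not in $X$. Put
\[
\delta(Y/X)=|Y-X|-e(Y/X),\qquad \delta(Y)=\delta(Y/\emptyset).
\]
We allow $X$ to be infinite, and then $\delta(Y/X)$ may be $-\infty$. Directly
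from the definition,
\begin{align}
\delta(YZ/X)&=\delta(Y/X)+\delta(Z/XY),\label{add}\\
\delta(Y/X)&\ge\delta(Y/X')\quad\text{if $X\subseteq X'$ and
$Y\cap X'=\emptyset$.}\label{mono}
\end{align}
If the structures $B$ and $C$ intersect in a common substructure $A$, their
\emph{free join} $B\otimes_AC$ has universe $BC$, and its edges are those of
$B$ and those of $C$.
\end{notation}

\begin{defn}
A subset $X$ of $M$ is \emph{$m$-strong}, written $X\le_mM$, if
$\delta(Y/X)\ge0$ for all $Y\subseteq M$ with $|Y|\le m$. It is \emph{strong},
written $X\le M$, if it is $m$-strong for every $m$. The class $\K$ consists of
the finite structures $A$ with $\emptyset\le A$.
\end{defn}

\begin{remark}
In \cite{BS} a finite $A\subseteq M$ is called strong if, for each
$X\subseteq A$, the infimum of $\delta$ over the finite supersets of $X$ is the
same in $A$ as in $M$. This is the same notion. Taking $X=A$ gives $A\le M$.
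Conversely, if $A\le M$ then $\delta(Y)\ge\delta(Y\cap A)$ for all finite $Y$,
by (\ref{add}) and (\ref{mono}).
\end{remark}

\begin{lemma}\label{basic}
The following hold for each $\le_m$, and hence for $\le$. The structures may be
infinite.
\begin{enumerate}
\item[(i)] If $X\le_mX'\le_mM$, then $X\le_mM$.
\item[(ii)] If $A\le_mB$, then $C\le_mB\otimes_AC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), (\ref{add}) and (\ref{mono}) give
$\delta(Y/X)\ge\delta(Y\cap X'/X)+\delta(Y-X'/X')$. For (ii), every finite
$Y\subseteq B-A$ has $\delta(Y/C)=\delta(Y/A)$.
\end{proof}

The next lemma takes the place of closures. Its size estimate is a variant of
the one in the finite closure theorem \cite{SS,Sp}.

\begin{lemma}\label{min}
For all $m,r<\omega$ there are $\eta>0$ and an integer $\ell$ with the
following property. Let $X\le_\ell M$ and $\bar b\in M^r$. Among the sets
$Y\subseteq M$ that contain $\bar b$ and have at most $\ell$ elements, the
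quantity
\[
\delta(Y/X)+\eta|Y|
\]
attains a minimum. Every minimizer $Y$ satisfies $|Y|\le\ell-m$ and
$XY\le_mM$.
\end{lemma}

\begin{proof}
Consider the numbers $v-\sum_in_i\alpha_i$, where $v,n_i<\omega$ and $v\le m$.
Only finitely many of them exceed any given real. So we can choose $\eta>0$
such that none lies in $[-m\eta,0)$. Take $\ell\ge m+r+r/\eta$.

Each competing set has $\delta(Y/X)\ge0$. By the same finiteness, with $\ell$
in place of $m$, there is a minimizer $Y$. Comparing it with the set of entries
of $\bar b$ gives
\[
\eta|Y|\le\delta(Y/X)+\eta|Y|\le r+\eta r,
\]
so $|Y|\le\ell-m$. Thus $YZ$ also competes whenever $|Z|\le m$. Minimality and
(\ref{add}) give $\delta(Z/XY)\ge-m\eta$, and so $\delta(Z/XY)\ge0$ by the
choice of $\eta$.
\end{proof}

In particular, if $\emptyset\le M$, every finite subset of $M$ lies in a finite
$m$-strong subset.

\begin{defn}
A countable structure $M$ is \emph{generic} if
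\begin{enumerate}
\item[(i)] $M$ is the union of a chain $A_0\le A_1\le\cdots$ of members of
$\K$, and
\item[(ii)] whenever $A\le M$ and $A\le B\in\K$, some embedding $g:B\to M$
fixes $A$ pointwise and has $gB\le M$.
\end{enumerate}
\end{defn}

The usual construction produces such a structure. Start from $A_0=\emptyset$
and put $A_{j+1}=B\otimes_AA_j$, arranging that every pair $A\le B\in\K$ with
$A$ strong in some term of the chain is eventually used, up to isomorphism over
$A$. By Lemma~\ref{basic}, both $A_j$ and $B$ are strong in $A_{j+1}$, and
hence in the union.

\begin{defn}\label{locgen}
A structure $M$ is \emph{locally generic} if
\begin{enumerate}
\item[(a)] $\emptyset\le M$, and
\item[(b)] whenever $A\le B\in\K$ and $m<\omega$, every embedding $f:A\to M$
with $fA\le_{m+|B-A|}M$ extends to an embedding $g:B\to M$ with $gB\le_mM$.
\end{enumerate}
\end{defn}

There are finitely many structures of each finite size, so a universal formula
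expresses that the entries of $\bar x$ form an $m$-strong set. The locally
generic structures are therefore the models of a first order theory $\Tloc$.
Besides symmetry and irreflexivity, it has one axiom forbidding each finite $B$
with $\delta(B)<0$, and one axiom for each $A,B,m$ in (b). Its models are
infinite: apply (b) with $A=\emptyset$ and $B$ a large set with no edges.

\begin{lemma}\label{transfer}
For every formula $\phi(\bar x)$ there is an integer $m_\phi$ with the
following property. Let $M,N$ be locally generic, let $A\le_{m_\phi}M$ be
finite, and let $f:A\to N$ be an embedding with $fA\le_{m_\phi}N$. Then for all
$\bar a$ from $A$,
\[
M\models\phi(\bar a)\iff N\models\phi(f\bar a).
\]
\end{lemma}

\begin{proof}
We use induction on $\phi$. Take $0$ for atomic formulas and the maximum for
Boolean combinations. For $\phi=\exists y\,\psi(\bar x,y)$, let $m_\phi$ be the
$\ell$ of Lemma~\ref{min} for $m=m_\psi$ and $r=1$.

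Suppose $M\models\psi(\bar a,b)$. Lemma~\ref{min} with $X=A$ gives $B\le_mM$
containing $A$ and $b$, with $m+|B-A|\le\ell$. Since $A\le_\ell M$, we have
$A\le B$. Since $fA\le_\ell N$, clause (b) extends $f$ to an embedding
$g:B\to N$ with $gB\le_mN$. By induction $N\models\psi(f\bar a,gb)$. The
converse is the same argument for $f^{-1}$.
\end{proof}

\begin{cor}\label{complete}
Any two locally generic structures are elementarily equivalent.
\end{cor}

\begin{proof}
Take $A=\emptyset$ in Lemma~\ref{transfer}.
\end{proof}

\begin{cor}\label{nmc}
$\Tloc$ is nearly model complete: modulo $\Tloc$, each formula is a Boolean
combination of existential formulas.
\end{cor}

\begin{proof}
Given $\phi(x_1,\dots,x_r)$, take $\eta,\ell$ from Lemma~\ref{min} for $m_\phi$
and $r$. There are finitely many isomorphism types of pairs $(Y,\bar c)$ with
$|Y|\le\ell$ and $\bar c\in Y^r$. For each one, an existential formula says
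that some embedding of $Y$ sends $\bar c$ to $\bar x$. It suffices to show
that the truth values of these finitely many formulas determine that of $\phi$.

Let $M,N$ be locally generic, and let $\bar a\in M^r$ and $\bar a'\in N^r$
agree on these formulas. With $X=\emptyset$, the minimization problems for
$\bar a$ and $\bar a'$ range over the same isomorphism types. So they have
minimizers $Y,Y'$ with $(Y,\bar a)\cong(Y',\bar a')$. Both are $m_\phi$-strong,
and Lemma~\ref{transfer} shows that $\bar a$ and $\bar a'$ agree on $\phi$.
\end{proof}

For stability we count types, as is customary for these constructions.
Lemmas~\ref{min} and~\ref{transfer} let us treat one formula at a time, adding
only finitely many points to the model.

\begin{thm}\label{stable}
The theory of a locally generic structure is stable.
\end{thm}

\begin{proof}
Let $M\prec N$ be locally generic. Fix $\phi(\bar x,\bar y)$ and put
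$m=m_\phi$. We show that $N$ realizes at most $|M|$ $\phi$-types over $M$. This
bounds the number of complete types over any model $M$ by $|M|^{\aleph_0}$, and
so proves stability.

First, $M\le N$. Otherwise $\delta(Y/M)<0$ for some finite $Y\subseteq N-M$.
Finitely many edges witness this, so $\delta(Y/A)<0$ for all sufficiently large
finite $A\subseteq M$. By Lemma~\ref{min} we may take $A\le_{|Y|}M$. Then
$A\le_{|Y|}N$ by elementarity, a contradiction.

Now Lemma~\ref{min} with $X=M$ gives, for each tuple $\bar b$ from $N$, a
finite $Y$ containing $\bar b$ with $MY\le_mN$. Since $\delta(Y/M)\ge0$, only
finitely many edges of $MY$ do not lie in $M$; call them \emph{new}. Up to
isomorphism over $M$, the pair $(MY,\bar b)$ is specified by listing the points
of $Y-M$, the new edges and $\bar b$. This is a finite list with parameters in
$M$, so there are at most $|M|$ possibilities.

It remains to see that this isomorphism type determines the $\phi$-type of
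$\bar b$ over $M$. Let $Y'$ be the set chosen for $\bar b'$, and let
$h:MY\to MY'$ be an isomorphism fixing $M$ pointwise with $h\bar b=\bar b'$.
Given $\bar c$ from $M$, choose a finite $A\le_mM$ containing $\bar c$,
$Y\cap M$, and all points of $M$ on new edges. Then $MY=M\otimes_AAY$, so
Lemma~\ref{basic}(ii) gives $AY\le_mMY$. Applying $h$ gives $h(AY)\le_mMY'$. By
Lemma~\ref{basic}(i), the finite sets $AY$ and $h(AY)$ are both $m$-strong in
$N$. Lemma~\ref{transfer} now yields
$N\models\phi(\bar b,\bar c)\leftrightarrow\phi(\bar b',\bar c)$.
\end{proof}

\begin{lemma}\label{gen}
Every generic structure $M$ is locally generic.
\end{lemma}

\begin{proof}
Every finite subset of $M$ lies in a term $C$ of the defining chain, and
$\emptyset\le C\le M$. This gives (a). For (b), identify $A$ with $fA$, take
such a $C$ containing $A$, and rename points so that $B\cap C=A$. Put
$D=B\otimes_AC$. Since $A\le B$ and $A\le_mC$, Lemma~\ref{basic} gives
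$C\le D\in\K$ and $B\le_mD$. By genericity there is an embedding $g:D\to M$
over $C$ with $gD\le M$. Then $gB\le_mgD\le M$, so $gB\le_mM$.
\end{proof}

\section{Random relations}\label{random}

We now show that each axiom of $\Tloc$ has limit probability $1$. Because the
base in Definition~\ref{locgen}(b) is assumed to be sufficiently strong, we
only have to count strong extensions of it.

\begin{context}\label{context}
Fix constants $\gamma_i\in(0,1]$. The random structure $G_n$ has universe
$[n]=\{1,\dots,n\}$, and each possible edge $(i,S)$ is present independently
with probability $\gamma_in^{-\alpha_i}$. We write \emph{a.a.}\ for ``with
probability tending to $1$ as $n\to\infty$''.

The notation of \cite{BS} also admits $\gamma_i=0$. Such a symbol has to be
dropped from the language for the theorem to hold, since it is empty in $G_n$
and nonempty in the generic structure.
\end{context}

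\begin{assumption}\label{irr}
From now on $1,\alpha_0,\dots,\alpha_{p-1}$ are linearly independent over
$\mathbb{Q}$. Hence $\delta(C/A)\ne0$ for all finite $A\subsetneq C$.
\end{assumption}

\begin{notation}
Let $A\subseteq B$ be finite structures and $f:A\to[n]$ an injection. An
injection $g:B\to[n]$ extending $f$ \emph{requires} the images of those edges
of $B$ that do not lie in $A$. Let $I_g$ be the indicator of the event that all
edges required by $g$ are present in $G_n$. Put $\nu(f,B)=\sum_gI_g$.
\end{notation}

For graphs, the next estimate goes back to \cite{SS,Sp90}. The method of proof,
which obtains both bounds from one high central moment, is that of
\v{S}ileikis and Warnke \cite{SW}. We give the computation in full for an
arbitrary language.

\begin{lemma}\label{count}
Let $A\le B$ be finite. There are constants $c,c'>0$ such that a.a., for all
injections $f:A\to[n]$,
\[
c\,n^{\delta(B/A)}\le\nu(f,B)\le c'\,n^{\delta(B/A)}.
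\]
\end{lemma}

\begin{proof}
If $B=A$ then $\nu(f,B)=1$. Otherwise put $d=\delta(B/A)$ and
\[
\epsilon=\min\{\delta(C/A):A\subsetneq C\subseteq B\}.
\]
Then $\epsilon>0$, by $A\le B$ and Assumption~\ref{irr}. Fix an integer
$k>|A|/\epsilon$ and an injection $f$, and write $\nu=\nu(f,B)$. All the $I_g$
have the same mean $q$, a positive constant times $n^{-e(B/A)}$. So
$\mu=\E\nu=\Theta(n^d)$, and $\mu$ does not depend on $f$. We estimate
\[
\E(\nu-\mu)^{2k}=\sum_{g_1,\dots,g_{2k}}\E\prod_{j=1}^{2k}(I_{g_j}-q).
\]
Group the sequences $g_1,\dots,g_{2k}$ by their \emph{pattern}, that is, by
which equations $g_i(x)=g_j(y)$ hold. The number of patterns is bounded
independently of $n$. Fix a pattern and write $V_j=g_j(B-A)$.

Every edge required by $g_j$ meets $V_j$ and lies in $fA\cup V_j$. So if some
$V_j$ is disjoint from all the others, then $I_{g_j}-q$ is independent of the
other factors and the term vanishes. Otherwise each $V_j$ meets an earlier or a
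later one. Reversing the order if necessary, we may assume that at least $k$ of
them meet an earlier one. The sets
\[
C_j=A\cup g_j^{-1}(V_1\cup\dots\cup V_{j-1})
\]
depend only on the pattern, and at least $k$ of them properly contain $A$.

The pattern and the earlier maps determine $g_j$ on $C_j$. So at most
$\prod_jn^{|B-C_j|}$ sequences have this pattern. If an edge of $B$ does not
lie in $C_j$, its image under $g_j$ is required by $g_j$ and by no earlier map.
So the distinct required edges have total weight at least $\sum_je(B/C_j)$.
Multiplying out $\E\prod_j(I_{g_j}-q)$ gives $4^k$ terms. Up to sign, each is a
product of edge probabilities in which every required edge occurs at least
once, so its absolute value is at most $\prod_jn^{-e(B/C_j)}$. The pattern
therefore contributes at most
\[
4^k\prod_jn^{\delta(B/C_j)}=4^k\prod_jn^{d-\delta(C_j/A)}
\le4^kn^{2kd-k\epsilon}.
\]

By Markov's inequality,
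\[
\Pr\bigl(|\nu-\mu|\ge\mu/2\bigr)\le(2/\mu)^{2k}\,\E(\nu-\mu)^{2k}
=O(n^{-k\epsilon})=o(n^{-|A|}).
\]
There are at most $n^{|A|}$ maps $f$, so a.a.\ all of them satisfy
$\mu/2<\nu(f,B)<3\mu/2$.
\end{proof}

As in \cite{SS,BS}, we find a good extension by showing that the bad ones are
too few.

\begin{thm}\label{axioms}
Each axiom of $\Tloc$ holds a.a.\ in $G_n$.
\end{thm}

\begin{proof}
If $\delta(B)<0$, the expected number of embeddings of $B$ in $G_n$ is at most
$n^{\delta(B)}$, which tends to $0$. This deals with the axioms for (a).

For (b), fix $A\le B$ and $m$, and put $d=\delta(B/A)$. Fix a set $W$ of $m$
points outside $B$. Let $\mathcal{D}$ be the finite set of structures $D$ such
that
\begin{itemize}
\item the universe of $D$ is that of $B$ together with a subset of $W$, and
\item $A\le D$ and $\delta(D/A)<d$.
\end{itemize}
We do not ask that $B$ be a substructure of $D$. Lemma~\ref{count} applies to
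$B$ and to each $D\in\mathcal{D}$. So a.a., for all injections $f:A\to[n]$,
\begin{equation}\label{more}
\nu(f,B)>\sum_{D\in\mathcal{D}}\nu(f,D).
\end{equation}

Suppose this holds, and let $f$ be an embedding with $fA\le_{m+|B-A|}G_n$. By
(\ref{more}), some $g$ counted on the left is not the restriction of any map
counted on the right. We claim that
\begin{equation}\label{good}
\delta(gB\cup Y/fA)\ge d\qquad\text{for all $Y\subseteq G_n$ with $|Y|\le m$.}
\end{equation}
Indeed, extend $g$ by points of $W$ to a bijection $g'$ onto $gB\cup Y$, and
let $D$ be the structure that makes $g'$ an isomorphism. Then $A\le D$, because
$|D-A|\le m+|B-A|$. Also $g'$ is counted by $\nu(f,D)$. By the choice of $g$ we
have $D\notin\mathcal{D}$, which is (\ref{good}).

The map $g$ sends edges to edges and is an embedding on $A$. Any further edge
in $gB$ would violate (\ref{good}) for $Y=\emptyset$. So $g$ is an embedding
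and $\delta(gB/fA)=d$. Subtracting this from (\ref{good}) gives
$\delta(Y/gB)\ge0$ whenever $|Y|\le m$. Thus $gB\le_mG_n$.
\end{proof}

\begin{notation}
Let $T^\alpha$ be the set of sentences that hold a.a.\ in $G_n$, and let
$T_\alpha$ be the theory of a generic structure. A theory has the \emph{finite
model property} when each of its consequences is true in some finite structure.
\end{notation}

\begin{thm}[Baldwin--Shelah]
In Context~\ref{context} and under Assumption~\ref{irr}, $T^\alpha=T_\alpha$.
The common theory is complete, stable and nearly model complete, and has the
finite model property. It has no finite model and no finite axiomatization.
\end{thm}

\begin{proof}
By Lemma~\ref{gen} and Corollary~\ref{complete}, $\Tloc$ axiomatizes the
complete theory $T_\alpha$. Each sentence of $T_\alpha$ follows from finitely
many axioms, so $T_\alpha\subseteq T^\alpha$ by Theorem~\ref{axioms}. A
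sentence and its negation cannot both hold a.a., so equality follows.
Theorem~\ref{stable} gives stability and Corollary~\ref{nmc} gives near model
completeness.

A sentence of $T^\alpha$ has positive probability in $G_n$ for large $n$, and
so has a finite model. On the other hand, every model of $\Tloc$ is infinite.
The conjunction of a finite axiomatization would therefore be a sentence of
$T^\alpha$ with no finite model, which is impossible.
\end{proof}

\begin{remark}
The theorem is that of \cite{BS}; the contribution here is the proof, which
rests on one minimization (Lemma~\ref{min}) and one moment computation
(Lemma~\ref{count}). It does without intrinsic and primitive extensions, the
bound on the number of copies of an intrinsic extension, iterated closures,
semigenericity, and the stability theorem of \cite{BShi}. It also does without
the finite constructions of \cite{La,Gu}. Those constructions give a
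$\forall\exists$ axiomatization, which is not part of the theorem and which we
do not reprove: our axioms, like those of \cite{BS}, are
$\forall\exists\forall$. Irrationality is used exactly once, to obtain
$\epsilon>0$ in Lemma~\ref{count}.
\end{remark}

\end{document}
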